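# An infinite network of finite micelles cross-linked by gemini surfactants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lattice model of single-tail and gemini surfactants in water in which Maiti, Kremer, Flimm, Chowdhury and Stauffer observed cross-linked micelles. We prove that the model has an equilibrium state in which every aggregate is finite and the geminis join infinitely many aggregates into one network. The theorem holds for long, stiff hydrophilic spacers at low temperature, with full excluded volume and without any assumption that micelles exist. For spacer length $n$ the solute volume fraction is $n^{-1+o(1)}$, and the geminis form a mole fraction $n^{-\alpha+o(1)}$ of the surfactant, for any prescribed $0<\alpha<1$. Almost all geminis belong to an infinite network, whose junctions consist almost entirely of single-tail surfactants.

## I. Introduction

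A gemini surfactant carries two hydrophobic tails at opposite ends of a spacer. In a micellar solution it can place both tails in one micelle, or it can link two micelles. Menger and Eliseev [1] proposed such links on indirect experimental grounds. Maiti *et al.* [2] then found them in Monte Carlo simulations of a lattice model [3], in the form of dumbbells and branched necklaces, at a few mole percent of gemini.

Larger networks have been studied mainly with telechelic polymers. Scaling and mean-field theories describe the attraction due to bridges and the resulting gels [4,5]. Simulations find networks of preformed droplets [6] and of self-assembled junctions [7,8], and show that stiffness favours bridges [7]. Recent work reproduces simulated percolation thresholds of associative polymers with random geometric graphs [9]. All these results are approximate or numerical. The rigorous results known to us treat simpler systems, such as spin models of microemulsions [10] and Gibbs graphs on prescribed points [11]. We know of no proof, for self-avoiding amphiphilic chains, that finite micelles form and are linked into an infinite network.

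Here we ask whether the model of Ref. [2] has such a phase, and how few geminis suffice. There are two obstacles. The attraction between tails favours infinite bilayers, and a spacer that attracts nothing is free to return to the aggregate it came from. We show that long, stiff spacers overcome both, at arbitrarily small volume fraction and arbitrarily small gemini mole fraction.

Several ideas are borrowed. That crowding of attached chains limits the size of an aggregate is familiar from Refs. [4,12]. The proof uses local patterns in the manner of Kesten [13], a density estimate in the spirit of Ruelle [14], the double-bridging move [15], and a spanning-forest bound on small cuts [16].

## II. The model

Molecules are mutually avoiding, self-avoiding chains on $\mathbb Z^3$, and all other sites hold water. A single-tail surfactant is $\mathcal T_m\mathcal N\mathcal H$ (tail, neutral site, head). A gemini is $\mathcal T_m\mathcal N\mathcal H\mathcal S_n\mathcal H\mathcal N\mathcal T_m$. We set $S=+1$ on water, heads and spacers, $S=0$ on neutral sites and $S=-1$ on tails. The energy is $-J\sum_{\langle ij\rangle}S_iS_j$, plus $K$ for each right angle at a spacer site. This is the model of Ref. [2] with hydrophilic spacers.

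The two species have fugacities $z_1$ and $z_2$ and are confined to a cube surrounded by water. An *equilibrium state* is any subsequential limit as the cube grows to $\mathbb Z^3$.

We call a piece $\mathcal T_m\mathcal N\mathcal H$ a *unit*. A configuration $\omega$ is a set $\eta$ of units together with spacers joining some pairs of heads. We take $n$ even. Each spacer is then a path of $n+1$ steps, which we start at its head on the even sublattice.

An *aggregate* is a connected component of tail and neutral sites. A *network* is a component of the graph whose vertices are aggregates and whose edges are geminis. Distances are in the maximum norm unless stated otherwise.

Put $u=1-S$. A bond is a *defect* if $u$ differs at its ends and it is not the $\mathcal{TN}$ or $\mathcal{NH}$ bond of a unit. Let $E=\frac12\sum_{\rm defects}(u_i-u_j)^2$, and let $U$ be the number of units. Since
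$$1-S_iS_j=\tfrac12(u_i-u_j)^2+\tfrac12u_i(2-u_i)+\tfrac12u_j(2-u_j),$$
the contact energy relative to pure water is $J(4U+E)$. For non-overlapping sets of units,
$$E(\eta\cup\eta')=E(\eta)+E(\eta')-\sum u_iu_j, \tag{1}$$
where the sum is over bonds joining $\eta$ to $\eta'$.

A path consists of straight *segments* separated by *turns*. A *level* is a maximal subpath, of at least one step, on which a given coordinate is constant. That constant is its *height*. A level is *inner* if it contains neither the first nor the last step. A path is *admissible* if each of its levels is self-avoiding. Two segments can meet only if they lie in levels of the same coordinate and the same height.

Give a path the weight $l^{-\#\rm turns}$, where $l=e^{K/k_BT}$. Let $Z_t$ be the total weight of admissible $t$-step paths from the origin, and let $P_t$ be the corresponding probability law.

Fix $m\ge1$ and $0<\alpha<1$. With $\Lambda=\ln n$ and $A=(\ln\Lambda)^2$, choose
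$$\beta=\frac J{k_BT}=\Lambda^2,\qquad l=\lfloor n\Lambda^{-3/2}\rfloor,\qquad k=\lfloor n^\alpha\rfloor,$$
$$\lambda=\frac{e^An^2}{k^2},\qquad z_1=e^{4\beta-1/k},\qquad z_2=\frac{\lambda z_1^2}{Z_{n+1}} .$$
A configuration then has weight
$$e^{-\Phi(\eta)}\prod_{\gamma}w(\gamma),\qquad \Phi=\frac Uk+\beta E,\qquad w(\gamma)=\frac{\lambda\, l^{-\#\rm turns}}{Z_{n+1}}, \tag{2}$$
where the product is over its spacers.

**Theorem.** *For all sufficiently large even $n$, every equilibrium state has the following properties.*

1. *Almost surely every aggregate is finite and there is an infinite network.*
2. *In every cube of side at least $20n$, the mean number of geminis per site is $n^{-2+o(1)}$, and that of single-tail surfactants is $n^{-2+\alpha+o(1)}$.*
3. *All but a fraction $o(1)$ of this mean number of geminis belong to an infinite network and have each tail in an aggregate with at least $k^{3/2}$ tails, diameter at most $n$, and a fraction at most $n^{-\alpha+o(1)}$ of gemini tails.*

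Below, $c$ and $C$ are positive constants depending only on $m$ and $\alpha$, and $\Pi$ denotes a factor bounded by a fixed power of $\Lambda$. All three may change from line to line. Put
$$b=n/l,\qquad R=\lceil A^2l\sqrt b\,\rceil .$$
We use repeatedly that $\Pi=e^{o(A)}$, $e^{A^2}=n^{o(1)}$, $e^{-cb}\le n^{-10}$, $A^CR/n\to0$ and $1\ll R/l\ll\Lambda$.

## III. Spacer conformations

We shall prolong or join admissible paths by a *link*. This is a bounded number of new segments, chosen so that no four consecutive segments that include a new one are coplanar. Such a choice is always possible: at each junction, take the new segment perpendicular to the two nearest old ones. A level containing a new segment then has at most three segments, so the result is admissible.

Each new turn costs $1/l$, and each length that can vary over $cl$ values repays this factor. All non-reversing $t$-step paths together weigh at most $6(1+4/l)^t$.

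Divide time into *slots* of $C_0l$ steps, with $C_0$ a sufficiently large constant. Divide space into cubic *cells* of side $l$. We need two patterns.

* A slot is *helical* if, at eight fixed times $l$ steps apart near its middle, the directions are $+y,+z,+x,+y,+z,-x,+y,+z$, with exactly one turn between consecutive times. The second of these turns is the *pivot*. The third, fourth and fifth can each be moved over $l$ times without changing weight or admissibility. These moves translate the later path along three linearly independent vectors.
* An *$x$-rung* is a triple of segments $+z,+x,+z$, preceded by segments along $x,y$ and followed by segments along $y,x$. Its middle segment must cross exactly one cell from face to face, and the triple must start below that cell and end above it. The middle segment can slide to any of the $l$ heights in the cell without changing weight, admissibility or the rest of the path. A *$y$-rung* is defined by exchanging $x$ and $y$. Different rungs share no segment.

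**Lemma 1.**

(a) *$Z_{t+t'}\le Z_tZ_{t'}\le CZ_{t+t'+s}$ for $0\le s\le l$.*

(b) *Under $P_t$, given the path before a slot, the slot is helical with probability at least $c$. With probability at least $c$ it contains an $x$-rung and a $y$-rung of the same cell.*

(c) *For $t\le n+1$, the probability of more than $b^2/3$ turns is at most $e^{-b^2}$. The probability of diameter above $R/2$ is at most $e^{-cA^2}$.*

(d) *Let $t\le n+1$ and $D\subset\mathbb Z$. With probability at least $1-\Pi(|D|+1)/n$, no level beginning at a turn has its height in $D$ or equal to that of an earlier level of the same coordinate.*

*Proof.* (a) Cutting a path gives the first inequality. In particular $Z_{t+s}\le CZ_t$ for $s\le Cl$.

For the second, link two paths with lengths in $[t-l,t]$ and $[t'-l,t']$ into a path of $t+t'+C_0l$ steps. If $t\le l$ or $t'\le l$, omit the corresponding path. There are as many free lengths as new turns. The link covers a fixed time, so each result arises boundedly often. Hence $cZ_tZ_{t'}\le Z_{t+t'+C_0l}\le CZ_{t+t'+s}$.

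(b) Let $s_*$ be the largest number of straight steps, at most $l$, by which the past can be admissibly prolonged. Let $t'$ steps remain after the slot. Unless $s_*=l$, a continuation must turn within $s_*$ steps. All continuations therefore weigh at most $C(s_*+1)l^{-1}Z_{t'+l}$.

Conversely, go straight for any $s\le s_*$ steps, follow a link that contains the required pattern and ends in the last $l$ steps of the slot, and finish with any admissible path. These continuations weigh at least $c(s_*+1)l^{-1}Z_{t'+l}$.

(c) Paths with $j$ turns weigh at most $6(5b)^j/j!$, and $Z_t\ge1$. This gives the first bound.

For the second, cut the path at all turns between the $y$ and $z$ axes. Reversing all $x$-steps in one piece preserves weight and admissibility, because a level containing an $x$-step lies within one piece. So the pieces carry independent fair signs. By (b), all pieces have at most $CA^2l$ steps, except with probability $Cbe^{-cA^2}$. Their squared lengths then sum to at most $CA^2nl$. Since $R^2\ge A^4nl$, Hoeffding's maximal inequality gives the bound for the $x$ coordinate. The other two coordinates are alike.

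(d) Discard paths with more than $b^2$ turns, and fix an interval of $l$ steps containing the turn. By (a), at the cost of a constant we may give this interval its unrestricted weight and ignore the later path. The segment before the turn runs along the coordinate concerned. Given the earlier turns, at most $|D|+b^2+1$ turning times therefore give a forbidden height. The probability is at most $C(|D|+b^2)/l$. Now sum over the $O(b)$ intervals. ∎

A sum of $j$ independent variables, each uniform on $l$ consecutive integers, takes any value with probability at most $C/(l\sqrt j)$. Apply this to the movable turns in $j$ consecutive slots, and use (b). Given the path before these slots, a later point whose time is determined by the later steps lies in a given set $X$ with probability at most
$$e^{-cj}+C|X|\,(l\sqrt j)^{-3}. \tag{3}$$

Call a spacer *tame* if it has diameter at most $R$ and at most $b^2$ turns, and *wild* otherwise. Put $\lambda'=C\lambda l^{-3}$, with $C$ sufficiently large.

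**Lemma 2.** *Consider admissible paths of $n+1$ steps between two given heads. Let an event depend only on an initial and a final piece, of total length at most $3n/4$. Its $w$-weight is at most $\lambda'$ times its probability for independent pieces, drawn from the laws $P_t$ and attached to the heads. Moreover:*

* *All the paths together weigh at most $\lambda'$.*
* *The wild ones weigh at most $\lambda'e^{-cA^2}$.*
* *Those with an inner level whose height lies in $D$, or equals that of another level of the same coordinate, weigh at most $\lambda'\Pi(|D|+1)/n$.*

*Proof.* The remaining piece has $t\ge n/4$ steps and a prescribed displacement. By (3) it weighs at most $Cl^{-3}Z_t$. Lemma 1(a) gives the first assertion and the total weight. For wild paths apply Lemma 1(c) to each half.

For the last item, reverse the path if necessary so that the other level comes first. There are three cases.

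* If the inner level begins in the first two thirds, apply Lemma 1(d) there.
* If it begins later and the other level has a step in the last two thirds, apply Lemma 1(d) to that piece.
* Otherwise, fix the first third and add its heights to $D$. Then apply Lemma 1(d) to the last third, read backwards from its head. ∎

The next lemma measures the cost of crowding.

**Lemma 3.** *Let $\Omega$ be a cube of volume $V$, with side between $l$ and $Cn$, and fix $H$ heads. The sets of $G$ disjoint self-avoiding spacers in $\Omega$ with ends among these heads have total weight at most*
$$e^{Cb^3}\,\frac{(\lambda'H^2)^G}{G!}\,\exp\!\left[-c\min\!\left(bG,\frac{G^2n^2}V\right)\right].$$

*Proof.* By Lemma 2 it suffices to bound the probability that $G$ independent first halves lie in $\Omega$ and have no intersections.

Let $\nu_q$ be the smaller of the total numbers of $x$-rungs and $y$-rungs of the cell $q$. By Lemma 1(b), $\sum_q\nu_q\ge cbG$ except with probability $e^{-cbG}$. Condition on everything but the heights of the rungs, which are then independent and uniform. An $x$-rung and a $y$-rung of one cell intersect if their heights agree.

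Consider a cell with $\nu_q=\nu>0$, and let $j=\lceil\min(\nu,l)/4\rceil-1$. The probability that $\nu$ given $x$-rungs use at most $j$ heights is at most
$$\binom lj(j/l)^\nu\le e^{\nu/4}4^{-3\nu/4}\le e^{-\nu/2}.$$
If they use more, the $y$-rungs avoid those heights with probability at most $e^{-(j+1)\nu/l}$. The cell thus contributes a factor at most $2\exp[-\frac14\min(\nu,\nu^2/l)]$.

At most $CV/l^3\le Cb^3$ cells meet $\Omega$. At least half of $\sum\nu_q$ therefore comes from cells with $\nu_q\ge cbGl^3/V$. Multiplying the factors and using $bl=n$ proves the lemma. ∎

## IV. Aggregation numbers

Call a unit *regular* if there is no defect within distance $m+3$ of its neutral site.

**Lemma 4.** *A regular unit is straight, and its four translates by one step perpendicular to its axis are also units. A finite aggregate with $I$ irregular units has at most $2I^2$ units. For sets of units contained in a region of $V$ sites,*
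$$\sum_\eta e^{-\beta E(\eta)/4}\le(1+e^{-c\beta})^{CV}. \tag{4}$$

*Proof.* Place the neutral site at $0$, the first tail site at $e$ and the head at $h$. If $h\perp e$, the absence of defects forces both $u(e+h)=2$ and $u(e+h)=0$. Hence $h=-e$.

For a unit vector $a\perp e$ it likewise forces $u(a+e)=2$, $u(a)=1$ and $u(a-e)=0$. These three sites must therefore belong to one unit. Repeating the argument gives flat layers of heads, neutral sites and first tail sites out to lateral distance $m+1$. By excluded volume the second tail sites lie in the next layer, over a distance smaller by one, and so on. This proves the first assertion.

Slide a regular unit in the positive direction of each lateral axis until an irregular unit is reached. The two units reached lie in its aggregate and determine it. So the aggregate has at most $I+I^2$ units.

Finally, mark each irregular unit whose translate along its first lateral axis is a regular unit. The irregular units and their marks determine $\eta$, because each row of regular units runs from a marked unit to the next irregular one. There are at most $CE$ irregular units, and at most $CV$ possibilities for each. This gives (4). ∎

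Divide space into *blocks* of side $2n$. Assign each unit to the block of its head and each bond to the block of its lower end. A block is *heavy* if its contribution to $\Phi$ exceeds $\Phi_0=nA^5$.

**Proposition 5.** *All blocks of a given set $\Sigma$ are heavy with probability at most $e^{-\Phi_0|\Sigma|/4}$.*

*Proof.* First consider the spacers that start in one block and end on $H$ given heads within one block of it. Let $\Xi$ be their partition function. There is room for at most $Cn^2$ of them.

Put $y=H/k$ and $\delta=1/3000$. Then $\lambda'H^2\le e^{2A}y^2/n$ and $y^{2G}\le(2G)!\,\delta^{-2G}e^{\delta y}$. Lemma 3 gives
$$\Xi\le e^{Cb^3+\delta y}\sum_{G\le Cn^2}\Big(\frac{e^{3A}G}n\Big)^Ge^{-c\min(bG,\,G^2/n)}\le e^{\delta H/k+nA^4}. \tag{5}$$
Indeed, the terms with $G\ge nA^2$ are at most $1$, and the others are at most $e^{4nA^3}$.

Now suppose that $\Sigma$ is heavy. Let $W$ be the union of the clusters of heavy blocks that meet $\Sigma$, where blocks touching even at a corner are adjacent. The at most $26|W|$ blocks adjacent to $W$ are not heavy.

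Let $\eta'$ be the set of units with heads within distance $t$ of $W$. For some $t\in[n/4,n/2]$, at most $Ck\Phi_0|W|/n$ bonds join $\eta'$ to the other units. Since $\beta k=o(n)$, Eq. (1) gives
$$\Phi(\eta)\ge\Phi(\eta')+\Phi(\eta\setminus\eta')-o(\Phi_0|W|).$$
Also $\Phi(\eta')\ge\Phi_0|W|$.

Erase $\eta'$ and all spacers attached to it. What remains is an allowed configuration. The erased spacers lie in $W$ and its adjacent blocks, which contain at most $U(\eta')+26k\Phi_0|W|\le27k\Phi(\eta')$ heads. Ignore avoidance between spacers starting in different blocks, and apply (5) to each block. Each head is counted at most 27 times. So the erased spacers have total weight at most $\exp[\Phi(\eta')/4+27nA^4|W|]$.

By (4), the probability of a given $W$ is therefore at most
$$n\,e^{o(\Phi_0|W|)}\sum_{\Phi(\eta')\ge\Phi_0|W|}e^{-3\Phi(\eta')/4}\le e^{-\Phi_0|W|/3}.$$
There are at most $C^j$ possible sets $W$ of size $j\ge|\Sigma|$. Summing over them finishes the proof. ∎

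Call a block $B$ *calm* if no block within ten blocks of it is heavy. Call an aggregate *large* if it has at least $k^{3/2}$ units.

**Lemma 6.** *Let $B$ be calm, and consider the aggregates that come within five blocks of $B$. Each has diameter at most $n$. At most $N_*=C\Phi_0k^{-1/2}$ of them are large. The others together contain at most $nk^{3/4}$ units.*

*Proof.* The blocks within ten of $B$ contain at most $Ck\Phi_0=o(n^2)$ units. Those within nine contain at most $C\Phi_0/\beta=o(n)$ irregular units.

Suppose an aggregate extends a distance $n/2$ from one of its sites within five blocks of $B$, say along $x$. Within that distance it has $cn$ units whose neutral sites have distinct $x$ coordinates. Every regular unit has a lateral axis perpendicular to $x$. Sliding along this axis, we either reach an irregular unit within $n$ steps or pass $n$ units. Thus there are $cn$ irregular units or $cn^2$ units, a contradiction.

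The bound on large aggregates follows from the number of units. By Lemma 4, an aggregate with fewer than $k^{3/2}$ units has at most $\sqrt2\,Ik^{3/4}$ units. Summing over aggregates gives the last assertion. ∎

## V. Cross-linked micelles

### A. Good blocks

Fix $M=\lceil A^2\rceil$ time intervals of $100R$ steps in the first half of a spacer, called *windows*. Separate them from each other and from the start by at least $n/(4M)$ steps.

For a given spacer and a given point, consider the sites within distance $100R$ of the point that are occupied by units or by other spacers. The point is *blocked* if one of the three lattice lines through it contains such a site, or if one of the three lattice planes through it contains more than $R/A$ of them.

A window is *open* if it meets two conditions:

* Each of its first, second and last stretches of $R$ steps contains a helical slot.
* The pivots of its first and last helical slots are not blocked.

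A spacer is *switchable* if it is tame, both its heads belong to large aggregates, and more than half of its windows are open.

Divide space into cubes $Q$ of side $R$. Let $\mathcal G_Q$ be the set of switchable spacers that start within $3R$ of $Q$. A spacer is *near* $B$ if it starts within three blocks of $B$. A calm block $B$ is *good* if the following hold.

* **(G1)** At most $ne^{-2A}$ spacers near $B$ are wild. Each cube $Q$ within distance $n/2$ of $B$ has at most $A^3R^3/n$ occupied sites.
* **(G2)** In each large aggregate with a head within one block of $B$, a fraction at most $e^{3A}/k$ of the heads carry spacers.
* **(G3)** At most $ne^{-2A}$ spacers starting within distance $n/4$ of $B$ are not switchable.
* **(G4)** For each $Q$ meeting $B$, at least $ne^{-A}$ tame spacers start within $3R$ of $Q$.
* **(G5)** If $Q$ meets $B$ and $Q'$ equals or adjoins $Q$, at most $n^{2-\alpha/2}$ pairs in $\mathcal G_Q\times\mathcal G_{Q'}$ lie in different networks.

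**Proposition 7.** *Let $B$ be more than twenty blocks from the boundary. The probability that $B$ is calm but not good is at most $e^{-cA^2}$. This remains true given any event determined by molecules more than twenty blocks from $B$.*

The proof occupies the next three subsections. Every estimate compares configurations that agree far from $B$, so the conditioning has no effect. There are at most $\Pi$ cubes $Q$ to consider, and we may treat them one at a time.

### B. Erasing spacers: (G1)–(G3)

Erasing a spacer $\gamma$ leaves an allowed configuration with the same $\eta$, and divides the weight by $w(\gamma)$. Hence, for $f\ge0$,
$$\Big\langle\sum_{\gamma\in\omega}f(\gamma,\omega\setminus\gamma)\Big\rangle\le\Big\langle\sum_\gamma w(\gamma)f(\gamma,\omega)\Big\rangle. \tag{6}$$
The right-hand sum is over admissible paths between heads of $\omega$. The same inequality holds for several spacers at once. If $B$ is calm, Lemma 2 bounds the total weight of the paths near $B$ by
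$$\lambda'(Ck\Phi_0)^2\le e^{2A}n. \tag{7}$$

*(G1).* The mean number of wild spacers near $B$ is at most $ne^{-cA^2}$, and Markov's inequality gives the first part.

Tame spacers meeting $Q$ lie in a cube of side $3R$. Put $G=\lceil A^2R^3/n^2\rceil$, so that $G\ge n/\Pi$. By Lemma 3, there are $G$ of them with probability at most $e^{Cb^3}(e^{3A-cA^2})^G$. Units and wild spacers add only $o(R^3/n)$ sites. This gives the second part.

*(G2).* The paths ending on a given aggregate of $N$ units weigh at most $\lambda'N\,Ck\Phi_0\le e^{2A}N/k$. For $j=\lceil e^{3A}N/(2k)\rceil$, the probability that $j$ of them are present is at most $(e^{2A}N/k)^j/j!\le e^{-j}$. For a large aggregate $j\ge\sqrt k$. Now sum over the at most $N_*$ large aggregates.

*(G3).* By Lemmas 2 and 6, the mean number of these spacers with a head on an aggregate that is not large is at most $n^{1-\alpha/4+o(1)}$.

The density bound in (G1) survives the erasure of a spacer. Under this bound the set $O$ of occupied sites within $101R$ of a starting head has $|O|\le CA^3R^3/n$. The number of blocked points within $R$ of that head is then at most
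$$CR|O|+CR^2\cdot A|O|/R\le CA^4R^4/n .$$

Apply (3) to the $cb/M$ slots before a window, and Lemma 1(b) inside it. Given the path up to the end of the previous window, the window lacks a required helical slot, or has a pivot at one of these blocked points, with probability at most
$$3e^{-cR/l}+2e^{-cb/M}+CA^{13}R/n=o(1).$$
Half of the windows fail in this way with probability at most $e^{-M}$. By Lemma 2, (6) and (7), the mean number of such tame spacers is at most $e^{2A-M}n$. Markov's inequality gives (G3).

### C. Inserting a micelle: (G4)

Suppose that $B$ is calm, (G1) holds, and (G4) fails at $Q$. Then at most $Cn^2e^{-A}$ sites within $2R$ of $Q$ are occupied. We show that adding one aggregate with its spacers gains a very large weight.

Put $\sigma=\lceil\beta\rceil$ and $r=\lfloor ne^{-A/2}\rfloor$. Take a flat bilayer ribbon of straight units, with upper heads at $(x,y,0)$ for $0\le x<\sigma k$ and $0\le y<r$. It has $2\sigma kr$ units and $E\le Cr$. Split each row $y=\text{const}$ into *sections* $ik\le x<(i+1)k$, where $0\le i<\sigma$.

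Define a probability law $\mu$ on paths as follows.

1. Choose an even and an odd upper head uniformly.
2. From a head in section $i$, go along $+z$ for a uniform length in $(2l-(i+1)l/\sigma,\;2l-il/\sigma]$. Then go along $+x$, and then along $+y$.
3. Draw two paths independently from $P_t$, each with its own $t$ uniform in $[n/2-(C_1+1)l,\;n/2-C_1l]$. Condition them to be tame and to have displacements in the same cell. By the Cauchy–Schwarz inequality this condition has probability at least $cb^{-3}$.
4. Link one of these paths to each of the two pieces from step 2.
5. Join the free ends by a link whose six central segments are $+x,+y,+z,-x,-y,-z$.

Unspecified lengths outside the six central segments are uniform in $[l,2l]$. The six central lengths are uniform among those that close the path in $n+1$ steps. If the constant $C_1$ is large enough, there are at least $cl^2$ such choices. The resulting path is admissible.

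If $q$ segments were added in all, there are $q+1$ new turns and $q-2$ free parameters, each with at least $l/\Pi$ values. A path arises in at most $\Pi$ ways, because it has $O(b^2)$ turns. With Lemma 1(a) we obtain
$$w(\gamma)\ge Y\mu(\gamma),\qquad Y=\frac{\lambda(\sigma kr)^2}{\Pi n^3}. \tag{8}$$
By (8) and Lemma 2, the coincidences of heights described in that lemma have $\mu$-probability at most $\Pi(|D|+1)/n$.

The levels that are not inner contain only the first two or the last two segments. For heads in different sections these L-shaped pieces are disjoint, since they are nested or lie in different rows. It follows that a $\mu$-path is self-avoiding with probability $1-o(1)$. It also follows that two independent $\mu$-paths meet with probability at most
$$\frac C{\sigma r}+\frac\Pi n\le\theta:=\frac{C'}{\sigma r}.$$
To meet the ribbon away from its two heads, a path needs an inner level with height in $[-2m-3,\sigma k]$. This has probability $o(1)$.

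Translate the construction by a uniformly chosen even vector in $Q$. It then lies within $2R$ of $Q$. Delete the ribbon units that overlap occupied sites. On average at most $\Pi e^{-A}\sigma kr/n=o(k)$ units are deleted. The average $\mu$-mass of the paths that hit an occupied site or end on a deleted unit is at most $\Pi e^{-A}$. Fix a translation for which at most $k$ units are deleted and this mass is $o(1)$.

Discard all the offending paths. Also discard the paths that meet an independent $\mu$-path with probability above $4\theta$; their mass is at most $1/4$. We can now choose $j=\lfloor1/(16\theta)\rfloor$ disjoint spacers in succession, with mass at least $1/4$ available at each stage. By (8), their total weight is at least
$$(Y/4)^j/j!\ge(e^{A/2}/\Pi)^j\ge e^{cA\sigma r}.$$
By (1), adding the ribbon raises $\Phi$ by at most $C\sigma r$.

The translation and the list of deleted units identify everything that was added. A resulting configuration therefore arises from at most $n^{Ck}=e^{o(r)}$ original ones. So the failure has probability at most $e^{-r}$.

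### D. Exchanging ends: (G5)

Call a pair of spacers *generic* if no inner level of either has the same coordinate and height as another level of either. By Lemma 2, (6) and (7), the mean number of tame pairs near $B$ that are not generic is at most $n^{1+o(1)}$.

Assume that $B$ is calm and (G1) holds. Take a generic pair $(\gamma,\gamma')\in\mathcal G_Q\times\mathcal G_{Q'}$ lying in different networks. The two spacers have an open window in common. In the first such window, erase each spacer between its two pivots. We reconnect the beginning of $\gamma$ to the end of $\gamma'$, and the beginning of $\gamma'$ to the end of $\gamma$.

*Construction.* A connector must join pivots $p,p'$ with $|p-p'|_1\le30R$ in $\tau$ steps, where $98R\le\tau\le100R$. The parity is right because both spacers start at even sites. Choose an apex $v$ with coordinates
$$v_i=\max(p_i,p_i')+d_i,\qquad d_i\ge1,\qquad\textstyle\sum_id_i=\frac12(\tau-|p-p'|_1).$$
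Go from $p$ to $v$ along $+x,+y,+z$, and from $v$ to $p'$ along $-x,-y,-z$. There are at least $cR^2$ choices of $v$. For a uniform choice, one coordinate takes a given value with probability at most $C/R$. Two coordinates take given values with probability at most $C/R^2$.

*Avoidance.* Consider first the units and the other spacers.

* The first and sixth segments lie on lines through unblocked pivots, so they are free.
* The second and fifth lie in planes through these pivots and have one random transverse coordinate. They are obstructed with probability at most $C/A$.
* The third and fourth have two random transverse coordinates. By (G1) they are obstructed with probability at most $CA^3R/n$.

Next consider the two new spacers themselves. Every level containing a connector segment consists of exactly two segments. Its height is an apex coordinate or the height of an old inner level at a pivot. By genericity, with probability $1-O(b^2/R)$ no other level of that coordinate in the new spacers has the same height. The connectors then avoid each other and the retained pieces.

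Thus at least half of the pairs of connectors give allowed configurations.

*Weights.* Fix the configuration with the two gaps. The possible old fillings of one gap have a turn at each end, a prescribed displacement and a helical slot. Moving three turns in that slot shows that they weigh at most $l^{-2}\cdot6(1+4/l)^{100R}\cdot l^{-3}$ in total.

Each connector has seven turns, so the allowed pairs of connectors weigh at least $c(R^2l^{-7})^2$. The old weight therefore exceeds the new by a factor at most $e^{CR/l}=n^{o(1)}$.

*Multiplicity.* Consider the graph of the at most $N_*$ large aggregates with a head within one block of $B$, with the geminis between them as edges. Before the exchange, $\gamma$ and $\gamma'$ lay in different components. Afterwards, the two new spacers are the only edges leaving the old component of $\gamma$.

In any multigraph on $N_*$ vertices, at most $2N_*$ edges belong to cuts of size two. To see this, take a maximal forest, and then a maximal forest of the remaining edges. The ends of any other edge are joined in both forests, so a cut containing that edge has at least three edges.

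A new configuration therefore comes from at most $\Pi N_*^2$ configurations with gaps. The factor $\Pi$ counts the choices of window and pivots.

Combining these bounds, the mean number of pairs in different networks is at most
$$n^{o(1)}N_*^2+n^{1+o(1)}=n^{2-\alpha+o(1)}.$$
By Markov's inequality, (G5) fails with probability at most $n^{-\alpha/2+o(1)}$. This completes the proof of Proposition 7. ∎

### E. Proof of the Theorem

By Proposition 5, no block of a set $\Sigma$ is calm with probability at most $e^{-n|\Sigma|}$. Proposition 7 can be applied successively to blocks more than fifty apart. Together they give
$$\Pr(\text{no block of }\Sigma\text{ is good})\le e^{-cA^2|\Sigma|}. \tag{9}$$
These events are local, so both bounds pass to every equilibrium state.

By Lemma 6, an infinite aggregate would pass through an infinite chain of blocks that are not calm. There are at most $C^j$ chains of length $j$ from a given block. Hence almost surely every aggregate is finite.

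Now apply the Peierls argument to (9) in a plane of blocks, where at most $C^j$ circuits of length $j$ surround a given block. Almost surely there is an infinite face-connected cluster of good blocks. A given block belongs to such a cluster with probability at least $1-e^{-cA^2}$.

If $Q$ meets a good block, (G3) and (G4) give $|\mathcal G_Q|\ge ne^{-A}/2$. By (G5) with $Q'=Q$, one network contains all but $n^{1-\alpha/3}$ members of $\mathcal G_Q$. Two adjoining such cubes have the same dominant network, since otherwise $n^{2-o(1)}$ pairs would contradict (G5). An infinite cluster of good blocks therefore carries an infinite network. This proves part 1.

By (7) and Proposition 5, a block contains on average at most $n^{1+o(1)}$ starting heads of geminis and at most $n^{1+\alpha+o(1)}$ units. At least $ne^{-A}/2$ switchable spacers start in a good block. By (G2), their aggregates hold at least $cnke^{-4A}$ single-tail surfactants, all within one block of it. This proves part 2.

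Finally, count the geminis starting in $B$ that violate part 3. If $B$ lies in an infinite cluster of good blocks, the bound on dominant networks, (G2), (G3) and Lemma 6 leave at most $ne^{-2A}+\Pi n^{1-\alpha/3}$ of them.

When $B$ is calm, (6) and (7) bound the second moment of the number of geminis starting in $B$ by $Ce^{4A}n^2$. By the Cauchy–Schwarz inequality, the remaining configurations contribute at most $Ce^{2A-cA^2}n+Cn^3e^{-n}$ to the mean. All these terms are $o(ne^{-A})$, which proves part 3. ∎

## VI. Discussion

The simulations of Ref. [2] showed finite groups of linked micelles at a few mole percent of gemini. The theorem shows that the same Hamiltonian supports an infinite network of finite micelles in the thermodynamic limit, with a gemini mole fraction as small as $n^{-1+\varepsilon}$. For $m=1$ it covers telechelic chains with a stiff middle block. Unlike the treatments in Refs. [4–6,9], the proof does not prescribe the junctions or approximate the statistics of the chains.

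The spacers act in two ways. Their crowding limits the weight that can be gained by attaching them, so they cannot pay for the edge of an unbounded ribbon. Their ends can also be exchanged. There are about $n^2$ ways to merge two overlapping networks, but at most about $n^{2-\alpha}$ ways to split one, because spacers greatly outnumber large aggregates.

The result is asymptotic in $n$. It does not cover the simulated values $n\le14$ and $k_BT/J=2.2$–$3$, nor fully flexible spacers. The micelles are built from flat leaflets and form in the presence of the geminis; we do not claim that the single-tail surfactant alone forms micelles at this temperature. Although geminis are a vanishing fraction of the molecules, their spacers make up most of the solute volume.

Part 3 counts a loop on a micelle of the network as belonging to the network. The ratio of bridges to loops, and the location of the percolation threshold, remain open.

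## References

1. F. M. Menger and A. V. Eliseev, Langmuir **11**, 1855 (1995).
2. P. K. Maiti, K. Kremer, O. Flimm, D. Chowdhury and D. Stauffer, Langmuir **16**, 3784 (2000); arXiv:cond-mat/9912002.
3. R. G. Larson, L. E. Scriven and H. T. Davis, J. Chem. Phys. **83**, 2411 (1985); D. Stauffer *et al.*, J. Chem. Phys. **100**, 6934 (1994); P. K. Maiti and D. Chowdhury, J. Chem. Phys. **109**, 5126 (1998).
4. A. N. Semenov, J.-F. Joanny and A. R. Khokhlov, Macromolecules **28**, 1066 (1995).
5. A. Zilman, J. Kieffer, F. Molino, G. Porte and S. A. Safran, Phys. Rev. Lett. **91**, 015901 (2003).
6. J. M. G. Sarraguça, A. A. C. C. Pais and P. Linse, Soft Matter **5**, 140 (2009).
7. L. Guo and E. Luijten, arXiv:cond-mat/0410338; P. G. Khalatur *et al.*, J. Chem. Phys. **110**, 6039 (1999).
8. V. Hugouvieux *et al.*, *Micelle formation, gelation and phase separation of amphiphilic multiblock copolymers*, arXiv:1102.3326.
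9. X. Chen, L. Hebestreit and F. Schmid, *From real polymers to random graphs: percolation thresholds in associative polymer solutions*, arXiv:2607.25534.
10. R. Kotecký, L. Laanait, A. Messager and S. Miracle-Solé, *A spin-one lattice model of microemulsions at low temperatures*, mp_arc 93-203.
11. P. A. Ferrari, E. A. Pechersky, V. V. Sisko and A. A. Yambartsev, *Gibbs random graphs*, arXiv:1002.0610.
12. K. Hristova and D. Needham, Macromolecules **28**, 991 (1995).
13. H. Kesten, J. Math. Phys. **4**, 960 (1963).
14. D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).
15. N. C. Karayiannis, V. G. Mavrantzas and D. N. Theodorou, Phys. Rev. Lett. **88**, 105503 (2002).
16. H. Nagamochi and T. Ibaraki, Algorithmica **7**, 583 (1992).
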